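\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Short Proofs of Wilf Equivalences in Rooted Labeled Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the main theorems of Ren on Wilf equivalence in rooted labeled forests. The classical equivalences are obtained by relabeling disjoint sets of vertices, without the forest Simion-Schmidt bijection. The consecutive equivalences come from one explicit bijection, without cluster enumeration. This bijection gives c-forest-Wilf classes of at least $2^{n-4}$ patterns of length $n$, and it raises the proportion of patterns known to satisfy a nontrivial equivalence from $(1-o(1))^n$ to $n^{-5}$. Finally, a moment argument shows that super-strong equivalence determines a pattern up to complement.
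\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A rooted labeled forest \emph{avoids} a pattern $\pi=\pi(1)\cdots\pi(k)$ if no path leading away from a root has a subsequence of labels ordered like $\pi$. This notion is due to Anders and Archer \cite{AA}, who extended the bijection of Simion and Schmidt \cite{SS} to show that $123$ and $132$ are \emph{forest-Wilf equivalent}, that is, avoided by equally many forests of each size. Garg and Peng \cite{GP} found more equivalences and raised several problems that were settled by Ren \cite{R}. Ren's paper announces four theorems and also proves two further equivalences conjectured in \cite{GP}. We give simpler proofs of all of these results. To our knowledge, the only earlier proofs are those in \cite{R}.

Let $\widetilde\pi$ denote $\pi$ with its last two entries exchanged. The two classical results are as follows.

\begin{thm}[{\cite[Theorem 1.3]{R}}]
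\label{twist}
Let $\pi$ be a pattern ending in three entries of the form $a,a+1,a+2$. Then $\{213,\pi\}$ is forest-Wilf equivalent to $\{213,\widetilde\pi\}$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.4]{R}}]
\label{pairs}
The set $\{123,2413\}$ is forest-Wilf equivalent to $\{132,2314\}$, and $\{123,3142\}$ is forest-Wilf equivalent to $\{132,3124\}$.
\end{thm}

Ren derives both from the forest Simion-Schmidt bijection. For Theorem \ref{twist}, that bijection starts a six-case recursion, which must preserve a rank function on the vertices. We instead cut the pattern at its entry $1$, which makes ranks unnecessary and reduces the theorem to the symmetry between $12$ and $21$. The reduction is a forest analogue of substitution rules of Albert and Bouvel \cite[Section 4]{AB}, and it uses the splitting of a $213$-avoiding tree at the label of its root, as in \cite{GP,R}. For Theorem \ref{pairs}, we put Ren's two structural properties into a common form, after which it is enough to reverse labels.

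Requiring instances of a pattern to occupy successive vertices gives \emph{c-forest-Wilf equivalence}. Garg and Peng discovered the equivalence of $1324$ and $1423$ in this sense, and Ren showed that there are many more.

\begin{thm}[{\cite[Theorem 1.5]{R}}]
\label{class}
For every $n$, some c-forest-Wilf equivalence class has at least $2^{n-4}$ members of length $n$.
\end{thm}

\begin{thm}
\label{many}
For $n\ge6$, at least $(n-5)!$ patterns of length $n$ take part in a nontrivial c-forest-Wilf equivalence.
\end{thm}

Since $(n-5)!\ge n!/n^5$, Theorem \ref{many} strengthens \cite[Theorem 1.6]{R}, which gives $c^nn!$ such patterns for each fixed $0<c<1$ and all large $n$. Ren's argument uses the forest cluster method, a recursion for pseudo clusters, several intermediate equivalence relations, and asymptotics from \cite{EKP}. We replace these with a single bijection, given in Proposition \ref{reflect}. Its first two hypotheses are adapted from Ren's lemma on permuting an interval of values \cite[Section 4.1]{R}. The patterns used for Theorem \ref{class}, and the idea of exchanging two small values for Theorem \ref{many}, are also Ren's.

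The last result concerns \emph{super-strong} equivalence, which records where the instances occur. It was defined for permutations by Dwyer and Elizalde \cite{DE}.

\begin{thm}[{\cite[Theorem 1.7]{R}}]
\label{super}
Two patterns that are super-strongly c-forest-Wilf equivalent are equal or complementary.
\end{thm}

Ren first applies a theorem of Garg and Peng on first entries, and then compares exact counts of linear extensions for two families of trees. We use similar trees, with uniform random labels as in the work of Lee and Sah \cite[Section 3]{LS}. The counts then become the moments of one random vector, and we never have to evaluate them.

Section \ref{defs} fixes the terminology. Theorems \ref{twist} and \ref{pairs} are proved in Section \ref{clas}, and Theorems \ref{class}, \ref{many}, and \ref{super} in Section \ref{cons}. The proofs use no result from the papers cited above. We do not revisit the auxiliary results of \cite{R} on general grounded permutations.

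\section{Definitions and Conventions}
\label{defs}

Forests are rooted and unordered, and their vertices have distinct labels. A forest \emph{on $[n]$} has label set $[n]=\{1,\ldots,n\}$. The \emph{ancestors} of $v$ are the vertices on the path from its root to $v$, including $v$. If $u\ne v$ is an ancestor of $v$, then $u$ is \emph{above} $v$ and $v$ is \emph{below} $u$. Two vertices are \emph{comparable} if one is an ancestor of the other. Inequalities between vertices, and the words ``smaller'' and ``larger,'' always refer to labels.

\begin{defn}
An \emph{instance} of a pattern $\pi$ of length $k$ is a sequence of vertices $x=(x_1,\ldots,x_k)$, each above the next, whose labels are ordered like $\pi$. We say that $x_i$ \emph{plays} the entry $\pi(i)$. The instance is \emph{consecutive} if each vertex is the parent of the next.
\end{defn}

A \emph{shape} is a rooted forest with distinguishable vertices and no labels. A \emph{labeling} of a shape is a bijection from its vertices to a fixed set of integers. Any set of vertices of a shape is again a shape under the ancestor relation. A forest on $[n]$ of shape $T$ comes from exactly $|\operatorname{Aut}T|$ labelings of $T$. To prove a forest-Wilf equivalence, it therefore suffices to compare the labelings of each shape.

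\begin{defn}
Two patterns of length $k$ are \emph{strongly c-forest-Wilf equivalent} if, for all $m$ and $n$, the number of forests on $[n]$ with exactly $m$ consecutive instances is the same for both. Asking this only for $m=0$ defines \emph{c-forest-Wilf equivalence}. The equivalence is \emph{super-strong} if, for every shape $T$ and every set $S$ of downward paths with $k$ vertices, the number of labelings of $T$ whose set of consecutive instances equals $S$ is the same for both.
\end{defn}

In the last definition, counting up to automorphisms of $(T,S)$ would only divide both numbers by the same factor.

The \emph{complement} of $\pi$ is given by $\overline\pi(i)=k+1-\pi(i)$. An equivalence of $\pi$ with $\pi$ or $\overline\pi$ is \emph{trivial}. To \emph{reverse} a set of vertices is to exchange its $i$th smallest and $i$th largest labels for all $i$.

\section{Classical Equivalences}
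\label{clas}

We prove Theorem \ref{pairs} in Subsection \ref{secpairs} and Theorem \ref{twist} in Subsection \ref{sectwist}. The two arguments are independent.

\subsection{Forests avoiding $123$ or $132$ and a pattern of length four}
\label{secpairs}

A vertex is a \emph{top-down minimum}, or \emph{TDM}, if it has no smaller ancestor. For any other vertex $v$, let $b(v)$ be its smallest ancestor, and let $t(v)$ be its highest ancestor that is smaller than $v$. Both are TDMs.

\begin{defn}
A pair $(v,w)$ with $v$ above $w$ is \emph{linked} if some vertex above $v$ is smaller than both $v$ and $w$. For $g\in\{b,t\}$, a forest is \emph{$g$-uniform} if $g(v)=g(w)$ for every linked pair $(v,w)$.
\end{defn}

The two kinds of uniformity take the place of the properties $P_1$ and $P_2$ of \cite{R}. A linked pair contains no TDM, and if $v$ is a non-TDM above $w$, then $(v,w)$ is linked exactly when $b(v)<w$. A forest avoids $123$ if and only if $v>w$ for all linked pairs, and it avoids $132$ if and only if $v<w$ for all linked pairs.

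\begin{lem}
\label{uniform}
Let $F$ avoid $123$ \emph{(}respectively $132$\emph{)}. Then $F$ is $b$-uniform if and only if it avoids $2413$ \emph{(}respectively $2314$\emph{)}, and $t$-uniform if and only if it avoids $3142$ \emph{(}respectively $3124$\emph{)}.
\end{lem}

\begin{proof}
Let $(v,w)$ be linked. If $b(v)\ne b(w)$, then $b(w)$ is below $v$ and smaller than $b(v)$. So $b(v),v,b(w),w$ is an instance of $2413$ if $v>w$, and of $2314$ if $v<w$. If $t(v)\ne t(w)$, let $p$ be the higher and $q$ the lower of these two vertices. Both are above $v$, and $q<\min(v,w)<p<\max(v,w)$ by the definition of $t$. So $p,q,v,w$ is an instance of $3142$ if $v>w$, and of $3124$ if $v<w$.

Conversely, let $p,v,q,w$ be an instance of $2413$ or $2314$. Then $(v,w)$ is linked. If $b(v)=b(w)=r$, then $r$ is above $v$ and $r<q$, so $r,q,w$ and $r,v,q$ are instances of $123$ and $132$. This is impossible. Next let $p,q,v,w$ be an instance of $3142$ or $3124$. Again $(v,w)$ is linked. If $t(v)=t(w)=r$, then $r<\min(v,w)<p<\max(v,w)$, which forces $r$ to be above $p$. Now one of $r,p,v$ and $r,p,w$ is an instance of $123$ and the other is an instance of $132$, which is again impossible.
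\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Fix $g\in\{b,t\}$, take a $g$-uniform labeling of a shape, and reverse every fiber $g^{-1}(r)$. The vertices of this fiber are below $r$ and remain larger than $r$, so the TDMs and the map $b$ do not change. If $g=t$, all labels in the fiber are also smaller than the TDMs above $r$, so $t$ does not change.

No new linked pair appears. Indeed, let $v$ and $w$ be non-TDMs, with $v$ above $w$, that were not linked. Then $g(w)<w<b(v)$, so $g(w)$ is below $v$. Every $w'$ in the fiber of $w$ is thus below $v$ and has $g(w')\ne g(v)$. By uniformity, $w'<b(v)$. Hence the new label of $w$ is still smaller than $b(v)$.

Each linked pair of the new labeling therefore lies in one fiber, and its order has been reversed. So we have an involution on $g$-uniform labelings that exchanges those avoiding $123$ with those avoiding $132$. Lemma \ref{uniform} finishes the proof.
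\end{proof}

\subsection{Cutting a $213$-avoiding pattern at its minimum}
\label{sectwist}

Let $N_\sigma(T)$ be the number of labelings of the shape $T$ that avoid $213$ and $\sigma$. Write $\sigma\approx\sigma'$ if $N_\sigma(T)=N_{\sigma'}(T)$ for all $T$. Increasing and decreasing labelings both avoid $213$, so reversing all of $T$ shows that $12\approx21$.

For patterns $\alpha$ and $\sigma$, with $\alpha$ possibly empty, let $\alpha*\sigma$ be the pattern consisting of a copy of $\alpha$, the entry $1$, and a copy of $\sigma$, in this order, where the copy of $\alpha$ uses the largest values. For example, $1*12=4123$. We will show that $\sigma\approx\sigma'$ implies $\alpha*\sigma\approx\alpha*\sigma'$.

Let $U(v)$ be the set of vertices that are below $v$ and larger than $v$. Avoiding $213$ means that
\begin{equation}
\label{larger}
\text{a vertex above $v$ that is larger than $v$ is larger than all of $U(v)$.}
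\end{equation}

\begin{defn}
Fix $\alpha$. A vertex $v$ is \emph{ready} if its larger ancestors contain an instance of $\alpha$, which is automatic when $\alpha$ is empty. A \emph{head} is a ready vertex with no smaller ready ancestor.
\end{defn}

\begin{lem}
\label{heads}
The following hold in a forest that avoids $213$.
\begin{enumerate}
\item[(a)] The sets $U(h)$, for $h$ a head, are pairwise disjoint and contain no heads.
\item[(b)] The forest avoids $\alpha*\sigma$ if and only if $U(h)$ avoids $\sigma$ for every head $h$.
\item[(c)] Rearrange the labels of $U(h)$, for one head $h$, so that $U(h)$ still avoids $213$. Then the forest still avoids $213$, and it has the same heads $h'$ and the same sets $U(h')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A vertex of $U(h)$ has the smaller ready ancestor $h$, so it is not a head. Suppose that $U(h)$ meets $U(h')$ for distinct heads, say with $h$ above $h'$. Then $h>h'$ because $h'$ is a head. By \eqref{larger}, $h$ is larger than all of $U(h')$, a contradiction.

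(b) By \eqref{larger}, a vertex $v$ plays $1$ in some instance of $\alpha*\sigma$ if and only if $v$ is ready and $U(v)$ contains $\sigma$. The smallest ready ancestor $h$ of a ready vertex $v$ is a head, and $U(v)\subseteq U(h)$.

(c) Put $U=U(h)$. Let $y\notin U$ be comparable with a vertex of $U$, and hence with $h$. If $y>h$, then $y$ is above $h$ and is larger than all of $U$ by \eqref{larger}. Otherwise $y$ is smaller than all of $U$. So two comparable vertices can change their relative order only if both lie in $U$.

A new instance of $213$ must therefore have exactly two vertices in $U$, and its remaining vertex $y$ cannot play $2$. Then $y$ is below a vertex of $U$, so $y<h$ and $y$ plays $1$. But now $h$, $y$, and the vertex playing $3$ formed an instance of $213$ before the rearrangement, a contradiction.

It remains to consider the heads. If $y\notin U$ has no ancestor in $U$, then the labels of its ancestors are unchanged. If $y\notin U$ has an ancestor in $U$, then $y<h$. In that case $y$ is ready both before and after, by the same instance of $\alpha$ as $h$, and $y$ is smaller than all of $U$. Thus readiness is unchanged outside $U$, and no vertex outside $U$ has a smaller ancestor in $U$. So the heads outside $U$ are unchanged, and $h$ still prevents $U$ from containing a head. The sets $U(h')$ are unchanged because no head lies in $U$.
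\end{proof}

\begin{prop}
\label{star}
If $\sigma\approx\sigma'$, then $\alpha*\sigma\approx\alpha*\sigma'$ for every $\alpha$.
\end{prop}

\begin{proof}
Group the $213$-avoiding labelings of a shape according to the heads $h$, the sets $U(h)$, the set of labels on each $U(h)$, and the labels of all other vertices. By parts (a) and (c) of Lemma \ref{heads}, the members of a group are obtained by choosing a $213$-avoiding labeling of each $U(h)$ independently. By part (b), exactly $\prod_hN_\sigma(U(h))$ of them avoid $\alpha*\sigma$. This product is the same for $\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
An instance of $213$ in $\pi$ or $\widetilde\pi$ cannot use both of the last two entries, since no value lies between them. So if either pattern contains $213$, then both do, and $\pi\approx\widetilde\pi$ trivially.

Otherwise, every entry of $\pi$ before $1$ exceeds every entry after $1$. As $1$ is not among the last two entries, we have $\pi=\alpha*\sigma$ and $\widetilde\pi=\alpha*\widetilde\sigma$, where $\sigma$ is either $12$ or a shorter pattern satisfying the hypothesis of the theorem. By induction on the length, $\sigma\approx\widetilde\sigma$. Proposition \ref{star} gives $\pi\approx\widetilde\pi$.
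\end{proof}

\section{Consecutive Equivalences}
\label{cons}

From now on, all instances are consecutive. We prove Theorems \ref{class} and \ref{many} in Subsection \ref{secreflect} and Theorem \ref{super} in Subsection \ref{secsuper}.

\subsection{Reflecting an interval of values}
\label{secreflect}

Let $\pi$ be a pattern of length $k$ that begins with $1,2$. An \emph{overlap} of $\pi$ is a pair of words $\pi(1)\cdots\pi(j)$ and $\pi(i+1)\cdots\pi(i+j)$ in the same relative order, where $i\ge1$ and $j\ge3$.

\begin{defn}
A nonempty interval $B=\{a,\ldots,b\}\subseteq[k]$ containing none of $\pi(1),\pi(2),\pi(3)$ is \emph{free} in $\pi$ if
\begin{enumerate}
\item[(F1)] the entry $a-1$, and the entry $b+1$ if $b<k$, occur before all elements of $B$;
\item[(F2)] no two elements of $B$ are adjacent in $\pi$, and either all or none of them exceed their left neighbors;
\item[(F3)] neither word of any overlap contains an element of $B$, except possibly as its first letter.
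\end{enumerate}
To \emph{reflect} $B$ is to replace each entry $c\in B$ of $\pi$ by $a+b-c$.
\end{defn}

Under (F1), a reflection mirrors a subtree of the increasing binary tree of $\pi^{-1}$, in the spirit of Foata and Strehl \cite{FS}.

\begin{prop}
\label{reflect}
Let $\pi'$ be obtained from $\pi$ by reflecting $B$. If $B$ is free in both $\pi$ and $\pi'$, then $\pi$ and $\pi'$ are strongly c-forest-Wilf equivalent.
\end{prop}

\begin{proof}
Identify vertices with their labels, so that a forest on $[n]$ is a set of edges $(u,v)$ with $u$ the parent of $v$. As in \cite{GJ}, consider pairs $(F,M)$, where $F$ is a forest on $[n]$ and $M$ is any set of instances of $\pi$ in $F$. We give a bijection to the corresponding pairs $(F',M')$ for $\pi'$ with $|M'|=|M|$. If $m_\pi(F)$ denotes the number of instances of $\pi$ in $F$, this yields
\[\sum_F(1+z)^{m_\pi(F)}=\sum_F(1+z)^{m_{\pi'}(F)},\]
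and comparing coefficients of the powers of $1+z$ proves the proposition.

\emph{Step 1: A permutation of the labels.} Let $P=\{i:\pi(i)\in B\}$ and $d=\min P-1\ge3$. For $x,y\in M$,
\begin{equation}
\label{position}
\text{if $x_i=y_j$ with $i\in P$ and $j\ge3$, then $j=i$.}
\end{equation}
Otherwise, the $\min(i,j)$ common vertices ending at $x_i$ would give an overlap with a word ending in $\pi(i)$, contrary to (F3). Since $x_i=y_i$ implies $x_d=y_d$, the sets
\[G_r=\{x_i: x\in M,\ x_d=r,\ i\in P\}\qquad(r\in[n])\]
are pairwise disjoint. Let $\varphi$ be the involution of $[n]$ that reverses each $G_r$ and fixes everything else. By \eqref{position}, it fixes $x_j$ whenever $x\in M$, $j\ge3$, and $j\notin P$.

All $x\in M$ with $x_d=r$ share their first $d$ vertices. By (F1), these include the vertices $\ell$ and $h$ playing $a-1$ and $b+1$, where we set $h=\infty$ if $b=k$. The open interval $(\ell,h)$ contains all of $G_r$, and for these $x$ it contains no $x_j$ with $j\notin P$. Consequently,
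\begin{equation}
\label{order}
x_1,x_2,\varphi(x_3),\ldots,\varphi(x_k)\text{ is ordered like $\pi'$ for every $x\in M$.}
\end{equation}

\emph{Step 2: The forest $F'$.} Color red the edges $(x_i,x_{i+1})$ with $x\in M$ and $3\le i<k$. Form $F'$ by replacing each red edge $(u,v)$ with $(\varphi(u),\varphi(v))$ and keeping all other edges.

The red edges split $[n]$ into rooted trees, some of them single vertices, and every other edge leads to the root of one of these trees. As $d\ge3$, the set $G_r$ lies below $r$ in the red tree of $r$. So we have only relabeled each red tree, keeping its vertex set and its root. The other edges join the same red trees as before, and hence $F'$ is a forest.

\emph{Step 3: The set $M'$.} Let $x\in M$. We first check that $(x_2,x_3)$ is an edge of $F'$. This is clear unless it is a red edge $(y_j,y_{j+1})$ with $y\in M$ and $j\ge3$. In that case $y_{j-1}y_jy_{j+1}=x_1x_2x_3$ gives an overlap, so $j,j+1\notin P$ by (F3), and $\varphi$ fixes both ends.

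Next, call a vertex \emph{rising} if it has a smaller parent. We claim that $F$ and $F'$ have the same rising vertices. By (F2), the patterns $\pi$ and $\pi'$ have ascents in the same positions, so by \eqref{order} the ends of a red edge keep their order under $\varphi$. A vertex that is not the lower end of a red edge is fixed by $\varphi$ and keeps its parent, if it has one. Hence $\varphi(v)$ is rising in $F'$ exactly when $v$ is rising in $F$. By (F2) again, either all or none of the vertices moved by $\varphi$ are rising in $F$. The claim follows.

In particular, $x_2$ has a smaller parent $x_1'$ in $F'$. Since $\pi'$ begins with $1,2$, it follows from \eqref{order} that
\[x'=(x_1',x_2,\varphi(x_3),\ldots,\varphi(x_k))\]
is an instance of $\pi'$ in $F'$. Let $M'=\{x':x\in M\}$. An instance is determined by its last vertex, so $|M'|=|M|$.

\emph{Step 4: The inverse.} Apply the same construction to $(F',M')$, with $\pi$ and $\pi'$ exchanged. Since $x'_d=x_d$ and $\varphi(G_r)=G_r$, we obtain the same sets $G_r$ and the same $\varphi$. The new red edges are the images of the old ones. So we recover $F$ and the last vertices of the instances in $M$, and therefore $M$. By symmetry, the two constructions are mutually inverse.
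\end{proof}

\begin{exmp}
Take $\pi=125364$ and $B=\{3,4\}$, so that $\pi'=125463$. Let $M$ consist of the paths $1,2,5,3,6,4$ and $3,7,10,8,11,9$, and let $F$ be their union, which branches at $3$. Then $G_5=\{3,4\}$ and $G_{10}=\{8,9\}$. The edge $(3,7)$ is not red, so $F'$ is the single path $1,2,5,4,6,3,7,10,9,11,8$.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{class}]
We may assume that $n\ge5$. Put $p=\lceil\frac{n-3}2\rceil$, $q=\lfloor\frac{n-3}2\rfloor$, and $m=p+3$. Consider the patterns
\[1,2,m,a_1,b_1,a_2,b_2,\ldots,\]
where $a_1,\ldots,a_p$ is an arrangement of $\{3,\ldots,m-1\}$ in which each $a_i$ is the minimum or the maximum of the \emph{tail} $\{a_i,\ldots,a_p\}$, and $b_1,\ldots,b_q$ is such an arrangement of $\{m+1,\ldots,n\}$. Each pattern is determined by $(p-1)+(q-1)=n-5$ choices between minimum and maximum.

Every tail of either sequence is an interval satisfying (F1). We have $2<m>a_1<b_1>a_2<\cdots$, which gives (F2). It also shows that $1,2,m$ are the only three successive entries that increase, so there are no overlaps and (F3) holds. Reflecting a tail flips the choices within that tail and keeps the others, so any two of our patterns are connected by such reflections. By Proposition \ref{reflect}, all $2^{n-5}$ patterns are equivalent. Their complements begin with $n$ and lie in the same class, which gives $2^{n-4}$ patterns.
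\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
For each of the $(n-5)!$ arrangements $\rho$ of $\{5,\ldots,n-1\}$, let
\[\pi=1,2,\rho,3,n,4\qquad\text{and}\qquad\pi'=1,2,\rho,4,n,3.\]
These patterns are neither equal nor complementary, so by Proposition \ref{reflect} it suffices to show that $B=\{3,4\}$ is free in both. Conditions (F1) and (F2) are clear.

For (F3), consider an overlap of either pattern whose second word occupies positions $i+1,\ldots,i+j$. The second letter of this word comes after position $2$ and exceeds its left neighbor, so it is at least $5$. The later letters are larger still, because the pattern begins with $1,2$. Thus positions $i+2,\ldots,i+j$ contain no element of $B$. If the first word met $B$, then we would have $j\ge n-2$ and $i\le2$. Those positions would then include $n-2$, a contradiction.
\end{proof}

\subsection{Super-strong equivalence and moments}
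\label{secsuper}

Let $\pi$ have length $k\ge2$ and first entry $q$. The probability that a fixed $x\in[0,1]$, followed by $k-1$ independent uniform numbers in $[0,1]$, is ordered like $\pi$ equals
\[f(x)=\frac{x^{q-1}(1-x)^{k-q}}{(q-1)!\,(k-q)!}.\]
This function increases strictly up to $x=\frac{q-1}{k-1}$ and decreases strictly afterwards. Choose $X$ uniformly among the points of $[0,1]^k$ that are ordered like $\pi$, and put $Y=(f(X_1),\ldots,f(X_k))$. Define $q'$, $f'$, $X'$, and $Y'$ in the same way for a second pattern $\pi'$ of length $k$.

\begin{lem}
\label{moments}
If $\pi$ and $\pi'$ are super-strongly c-forest-Wilf equivalent, then $Y$ and $Y'$ have the same distribution.
\end{lem}

\begin{proof}
Fix integers $n_1,\ldots,n_k\ge0$. Start with a downward path $v_1,\ldots,v_k$, and for each $i$ attach $n_i$ more downward paths with $k$ vertices that begin at $v_i$ and otherwise use new vertices. Let $S$ consist of these $1+\sum_in_i$ paths. Give the vertices independent uniform labels in $[0,1]$. Conditioning on the labels of $v_1,\ldots,v_k$ shows that all paths in $S$ are instances of $\pi$ with probability
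\[\frac1{k!}\,\mathbb E\bigl[Y_1^{n_1}\cdots Y_k^{n_k}\bigr].\]
Summing the definition of super-strong equivalence over all sets of paths containing $S$, we see that this probability is the same for $\pi'$. So the bounded vectors $Y$ and $Y'$ have the same mixed moments. By the Weierstrass approximation theorem, they have the same distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
The case $k=1$ is clear. If $q,q'\in\{1,k\}$, then $f$ and $f'$ are strictly monotone. So $Y$ is ordered like $\pi$ or $\overline\pi$, and $Y'$ is ordered like $\pi'$ or $\overline{\pi'}$. Lemma \ref{moments} gives $\pi'\in\{\pi,\overline\pi\}$.

Otherwise we may assume that $1<q<k$. Take any positions $i,j,\ell$ with $\pi'(i)<\pi'(j)<\pi'(\ell)$. Since $f'$ is unimodal, $Y'_j\ge\min(Y'_i,Y'_\ell)$. By Lemma \ref{moments}, $Y_j\ge\min(Y_i,Y_\ell)$ almost surely. With positive probability, all coordinates of $X$ lie to the left of the peak of $f$, and then $Y$ is ordered like $\pi$. With positive probability they all lie to its right, and then $Y$ is ordered like $\overline\pi$. Hence $\pi(j)$ is neither the smallest nor the largest of $\pi(i),\pi(j),\pi(\ell)$. As this holds for all such triples, the permutation $\pi\circ(\pi')^{-1}$ is monotone, which means that $\pi'\in\{\pi,\overline\pi\}$.
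\end{proof}

\end{document}
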